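# Integrable deformations of relativistic Toda and of K-theoretic Coulomb branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the formal deformations of the Gelfand–Tsetlin integrable system inside a quantized K-theoretic Coulomb branch, for arbitrary matter and any gauge group with simply connected derived subgroup. A deformation is determined by its spectrum, and we describe exactly which spectra occur. For the open relativistic Toda lattice, every perturbation that is integrable to first order is integrable to all orders. For the Coulomb branches of shifted quantum affine $\mathfrak{sl}_2$, every deformation comes from a Baxter equation. For general matter there are obstructions.

## 1. Introduction

### 1.1. Summary

The quantized K-theoretic Coulomb branch $\mathcal A$ of a gauge theory $(G,N)$ contains the representation ring $R$ of $G$ as a maximal commutative subalgebra. Finkelberg and Tsymbaliuk [FT] relate this pair to two integrable systems. For $N=0$ it is the open relativistic Toda lattice. For a quiver, $R$ comes from the Cartan subalgebra of a shifted quantum affine algebra.

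Deformations of such systems are usually built from a quantum group or a Lax matrix. One closes the Toda chain [E, KLS], or passes to a Bethe subalgebra [FPT, KR]. These constructions give finite-dimensional families for special $(G,N)$, and do not show what else may exist.

We find all formal deformations of $R$ inside $\mathcal A$. The answer is an inverse spectral theorem. The spectrum of a deformation is encoded by one change of variables on the maximal torus, the *Floquet map*. It is a complete invariant, and its possible values are cut out by explicit conditions in codimensions one and two. For the relativistic Toda lattice the resulting moduli space is smooth and infinite-dimensional: its parameters are functions of $\operatorname{rk}G-1$ variables.

All deformations in this paper are formal power series, and the quantum parameter and the masses are generic. We were not able to decide which deformations consist of difference operators of finite order; see Section 6.2.

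### 1.2. Outline of the paper

• In Section 2, we describe $\mathcal A$ as an algebra of difference operators that preserve $R$ and satisfy a divisibility condition. Descriptions of this kind go back to Ginzburg, Kapranov and Vasserot [GKV]. For Coulomb branches they are due to Schrader and Shapiro [SS], Klyuev [K] and Crișan [C]. We include the short argument in the form that we need.

• In Section 3, we introduce Floquet maps and state the classification, Theorem 3.4. Its proof occupies Appendix A. We were guided by the spectral theory of Hill's equation [MO], and by the description of modules over the Toda algebra as sheaves on a quotient by the affine Weyl group [Gi, L].

• In Section 4, we prove that the relativistic Toda lattice is unobstructed, and compute the tangent space to its deformations (Theorem 4.1). Cohomological obstruction theories for commuting operators are developed in [GvS, ST]. We use a different approach: Theorem 3.4 turns the problem into that of deforming a map to a smooth variety.

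• In Section 5, we treat $GL(n)$ with fundamental matter, the case of shifted quantum affine $\mathfrak{sl}_2$. Any perturbation of the Baxter equation of the open chain is the spectral problem of a commuting family in $\mathcal A$, and all deformations arise in this way (Theorem 5.2, proved in Appendix B). The use of Hill determinants for the closed Toda chain is due to Gutzwiller [Gu]; see [KT], and [BKP] for the relativistic chain.

• In Section 6, we exhibit an obstructed deformation and list open problems.

## 2. Coulomb branches and difference operators

### 2.1. Setup

Let $G$ be a connected reductive group with simply connected derived subgroup. Let $N=\bigoplus_aN_a$ be a representation of $G$, with $N_a$ irreducible. Fix an algebraically closed field $\Bbbk\supset\mathbb C$ and multiplicatively independent elements $q,m_a\in\Bbbk^\times$. For instance, they may be independent variables.

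Let $T$ be a maximal torus over $\Bbbk$, with cocharacter lattice $\Lambda$ and Weyl group $W$. We regard characters as functions on $T$, and set
$$S=\Bbbk[T],\qquad R=S^W,\qquad K=\operatorname{Frac}S .$$
For $\lambda\in\Lambda$, define an automorphism $D^\lambda$ and a derivation $\partial_\lambda$ of $K$ by
$$D^\lambda\chi=q^{\langle\chi,\lambda\rangle}\chi,\qquad \partial_\lambda\chi=\langle\chi,\lambda\rangle\chi .$$
The group $\widehat W$ generated by $W$ and the $D^\lambda$ acts on $\Lambda=\widehat W/W$. Explicitly, $\gamma D^\lambda f=D^{\gamma\cdot\lambda}f$ for $f\in R$.

Put $\mathcal D=\bigoplus_\lambda KD^\lambda$. The homomorphisms $D^\lambda|_R$ are distinct, so an element of $\mathcal D$ is determined by its restriction to $R$. It is invariant under a subgroup of $W$ if and only if its values on $R$ are.

Let $\Pi$ be the multiset of functions $m_a\chi$, where $\chi$ runs over the weights of $N_a$. Define
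$$\Pi_\lambda=\{q^j\pi:\ \pi\in\Pi,\ j\ge\langle\pi,\lambda\rangle\},$$
$$\varphi_\lambda=\prod_{\ell\in\Pi_0\setminus\Pi_\lambda}(1-\ell),\qquad \varepsilon_\lambda=\prod_{\alpha}\ \prod_{0\le j<\langle\alpha,\lambda\rangle}(1-q^j\alpha),$$
where $\alpha$ runs over all roots. Since $\gamma\Pi_\lambda=\Pi_{\gamma\cdot\lambda}$, we have
$$\varphi_{\gamma\cdot\lambda}\ \text{ divides }\ \varphi_{\gamma\cdot0}\,\gamma(\varphi_\lambda)\qquad(\gamma\in\widehat W).\tag{2.1}$$

### 2.2. Root divisors and matter divisors

Points of $T$ are scheme-theoretic, and $O_b$ denotes the local ring at $b$. We identify a prime divisor with its generic point.

A *matter divisor* is a component of $\{q^j\pi=1\}$, with $\pi\in\Pi$ and $j\in\mathbb Z$. A *root divisor* is a component of $\{q^j\alpha=1\}$. It is a *wall* if $j=0$, and it is *resonant* otherwise. It is fixed pointwise by the reflection $s=D^{j\alpha^\vee}s_\alpha$, which acts by
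$$s(\chi)=\chi\,(q^j\alpha)^{-\langle\chi,\alpha^\vee\rangle},\qquad s\cdot\lambda=s_\alpha\lambda+j\alpha^\vee .$$
We use $\xi=q^j\alpha-(q^j\alpha)^{-1}$ as its local equation, so that $s\xi=-\xi$.

For a point $b$, let $\Gamma_b$ be the finite group generated by the reflections in the root divisors through $b$. Let $\Gamma_b^0$ be the inertia group of $b$ in $W$. By Steinberg's theorem, $\Gamma_b^0$ is generated by the reflections in the walls through $b$, so $\Gamma_b^0\subset\Gamma_b$. Set
$$I_b=O_b^{\Gamma_b}\ \subset\ O_b^0=O_b^{\Gamma_b^0}.$$
By the Chevalley–Serre theorem these rings are regular, and $O_b^0$ is free over $I_b$. The ring $O_b^0$ is étale over $R$. For a prime divisor $Y\ni b$, the ring $I_Y$ is étale over $I_b$. Here and below, "étale" allows localization.

**Lemma 2.1.** *Let $Y$ be a prime divisor.*

(a) *The inertia group of $Y$ in $\widehat W$ is $\Gamma_Y$. It has order two for a root divisor, and is trivial otherwise.*

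(b) *A matter divisor is not a root divisor. A point of codimension two on a matter divisor lies on at most one root divisor.*

(c) *Let $\lambda_1,\dots,\lambda_k$ lie in distinct $\Gamma_Y$-orbits, with stabilizers $\Gamma_1,\dots,\Gamma_k$. Then the homomorphism*
$$I_Y\otimes R\to\prod_iO_Y^{\Gamma_i},\qquad g\otimes f\mapsto(g\,D^{\lambda_i}f)_i,$$
*is surjective.*

*Proof.* (a) If $D^\lambda w\ne1$ fixes $Y$ pointwise, then $w$ is a reflection $s_\alpha$. Looking at characters orthogonal to $\alpha^\vee$, we get $\lambda\in\mathbb Q\alpha^\vee$. Since $\alpha^\vee$ is primitive, $\lambda=j\alpha^\vee$ with $j\in\mathbb Z$, and then $q^j\alpha=1$ on $Y$. This determines $(\alpha,j)$ up to sign.

(b) Otherwise a nonzero power of some $m_a$ would lie in $q^{\mathbb Z}$.

(c) If $\Gamma_i=\Gamma_Y$, the $i$-th component is clearly surjective. Otherwise $\Gamma_Y=\{1,s\}$ and $s\cdot\lambda_i\neq\lambda_i$. Then $D^{\lambda_i}\colon R\to O_Y$ is étale, so $D^{\lambda_i}f-sD^{\lambda_i}f$ is a uniformizer for some $f\in R$. Hence $O_Y=I_Y+I_YD^{\lambda_i}f$, and the component is again surjective. By (a), the maps from $I_Y\otimes R$ to the residue field of $Y$ have distinct kernels. The Chinese remainder theorem finishes the proof. ∎

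By (c), an operator $\sum c_\lambda D^\lambda$ maps $R$ into $O_Y$ if and only if
$$\begin{aligned}&c_\lambda\in O_Y&&\text{for each $\Gamma_Y$-orbit }\{\lambda\},\\ &c_\lambda+c_{s\cdot\lambda},\ \ \xi(c_\lambda-c_{s\cdot\lambda})\in O_Y&&\text{for each two-element orbit }\{\lambda,s\cdot\lambda\}.\end{aligned}\tag{2.2}$$

### 2.3. The algebra $\mathcal A$

Let $\mathcal A$ be the quantized K-theoretic Coulomb branch of $(G,N)$ [BFN, Remark 3.9(3)], with loop rotation parameter $q$ and with mass $m_a$ attached to $N_a$. Conventions differ by dualizing $N$ and by rescaling the masses, which is immaterial here.

We use two standard consequences of the localization theorem and of the filtration by orbits in the affine Grassmannian; see [BFN, §§4–6], [FT, §8] and [K, §§2–3, Appendix A]. Fix a $W$-invariant Euclidean norm on $\Lambda$.

(A1) $\mathcal A$ is a subalgebra of $\mathcal D^W$ that contains $R$ and preserves $R$. The coefficient of $D^\lambda$ in an element of $\mathcal A$ lies in $\varphi_\lambda S[(1-q^j\alpha)^{-1}]_{\alpha,j}$.

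(A2) For dominant $\lambda$ and $g\in S^{W_\lambda}$, there is an element of $\mathcal A$ with coefficient $g\varphi_\lambda/\varepsilon_\lambda$ at $D^\lambda$, supported on $W\lambda\cup\{\mu:|\mu|<|\lambda|\}$. As $g$ runs over $R$-bases of the rings $S^{W_\lambda}$, these elements form a basis of $\mathcal A$ as a left $R$-module.

The bases in (A2) exist by [St].

Let $\mathcal D'\subset\mathcal D$ consist of the operators $\sum c_\lambda D^\lambda$ with $c_\lambda\in\varphi_\lambda O_Y$ for every matter divisor $Y$. It is a $W$-stable subalgebra, by (2.1). Put
$$M=\{x\in\mathcal D':x(R)\subset S\}.$$
The localization $M_b$ is defined by imposing these conditions only along the divisors through $b$.

**Proposition 2.2.** *We have $\mathcal A=M^W$ and $M=S\otimes_R\mathcal A$. In particular, $M$ is a free $S$-module.*

*Proof.* By (A1), $\mathcal A\subset M^W$. Conversely, let $x=\sum c_\lambda D^\lambda\in M^W$, and let $\lambda$ be dominant of maximal norm in its support. By (2.2), $c_\lambda$ has at most simple poles. A pole along $\{q^j\alpha=1\}$ requires $s\cdot\lambda$ to be a different point of the support. Choose the sign of $\alpha$ so that $\langle\alpha,\lambda\rangle\ge0$. Since
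$$|s\cdot\lambda|^2-|\lambda|^2=j\,(j-\langle\alpha,\lambda\rangle)\,|\alpha^\vee|^2,$$
this forces $0\le j<\langle\alpha,\lambda\rangle$. Thus $c_\lambda\in S^{W_\lambda}\varphi_\lambda/\varepsilon_\lambda$. Subtracting an element from (A2) and repeating, we get $x\in\mathcal A$.

Now let $(u_i)$ be an $R$-basis of $S$. Write any $x\in M$ as $\sum u_ix_i$ with $x_i\in\mathcal D^W$. Then $x_i(R)\subset R$. Each $x_i$ is a combination of the $W$-translates of $x$, with coefficients that are regular away from the walls. So $x_i\in\mathcal D'$, and $x_i\in\mathcal A$. ∎

### 2.4. The Cousin problem

**Lemma 2.3.** *Let $L$ be a flat $S$-module. For each prime divisor $Y$, choose a coset of $L_Y$ in $K\otimes_SL$, almost all of them trivial. Suppose that for every point $b$ of codimension two, the cosets with $Y\ni b$ have a common element. Then all the cosets have a common element.*

*Proof.* The Cousin complex
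$$0\to S\to K\to\bigoplus_YK/O_Y\to\bigoplus_{\operatorname{codim}b=2}H^2_b(O_b)$$
of the regular ring $S$ is exact. It remains exact after tensoring with $L$. ∎

## 3. Integrable deformations and their spectra

### 3.1. Diagonalization

Let $\mathfrak o$ be $\Bbbk[[Q]]$ or $\Bbbk[Q]/Q^k$. For a vector space $X$, write $X_{\mathfrak o}$ for $X[[Q]]$ or $X[Q]/Q^k$, respectively. Maps are extended $\mathfrak o$-linearly and continuously.

**Definition 3.1.** An *integrable deformation* over $\mathfrak o$ is an algebra homomorphism $R\to\mathcal A_{\mathfrak o}$, $f\mapsto H_f$, with $H_f\equiv f\bmod Q$. Two deformations are *equivalent* if they are conjugate by an element of $1+Q\mathcal A_{\mathfrak o}$.

**Lemma 3.2.** *For an integrable deformation $H$, there is a unique $\Psi\in1+Q\mathcal D_{\mathfrak o}$ such that $\Psi(1)=1$ and*
$$e(f):=\Psi H_f\Psi^{-1}\in K_{\mathfrak o}\qquad\text{for all }f\in R.$$
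*The operator $\Psi$ is $W$-invariant, and it maps $R_{\mathfrak o}$ bijectively onto $e(R_{\mathfrak o})$.*

*Proof.* Choose $f_0\in R$ whose monomials span the character lattice over $\mathbb Q$. Then $D^\lambda f_0\ne f_0$ for $\lambda\neq0$, so $\operatorname{ad}f_0$ is bijective on $\bigoplus_{\lambda\ne0}KD^\lambda$. Order by order, we can therefore conjugate $H_{f_0}$ into $K_{\mathfrak o}$.

Any operator intertwining two elements of $f_0+QK_{\mathfrak o}$ lies in $K_{\mathfrak o}$. Hence all $H_f$ are conjugated into $K_{\mathfrak o}$, and $\Psi$ is unique up to a left factor in $1+QK_{\mathfrak o}$. The condition $\Psi(1)=1$ fixes this factor, and uniqueness implies $W$-invariance.

Finally, $\Psi(H_f(1))=e(f)$. The map $f\mapsto H_f(1)$ is bijective on $R_{\mathfrak o}$, because it is the identity modulo $Q$. ∎

Thus $e(f)(a)$ is the eigenvalue of $H_f$ on the eigenvector that deforms a weight vector of generic weight $a\in T$.

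The field $K$ is separable algebraic over $\operatorname{Frac}R$. So $e$ extends uniquely to an automorphism of $K_{\mathfrak o}$ congruent to the identity, and this automorphism commutes with $W$. We set
$$\theta=e^{-1}.$$
It expresses the quasi-momentum $a$ in terms of the eigenvalues.

We will repeatedly use the following form of the lifting property of étale maps.

(L) Let $B\subset B'$ be subrings of $K$, with $B'$ étale over $B$. Let $C\subset K_{\mathfrak o}$ be a closed $\mathfrak o$-subalgebra with $C\cap QK_{\mathfrak o}=QC$, whose reduction modulo $Q$ contains $B'$. If an automorphism congruent to the identity maps $B$ into $C$, then it maps $B'$ into $C$.

### 3.2. Floquet maps

**Definition 3.3.** (a) A *Floquet map* is a $W$-equivariant $\mathfrak o$-algebra automorphism $\theta$ of $K_{\mathfrak o}$, congruent to the identity modulo $Q$, such that
$$\theta(I_Y)\subset(O_Y)_{\mathfrak o}\qquad\text{for every prime divisor }Y.$$
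For any point $b$, we then put $\mathcal B_b=\theta^{-1}((O_b)_{\mathfrak o})$.

(b) A point $b$ of codimension two is *mixed* if it lies on a resonant divisor and on a matter divisor. By Lemma 2.1(b), it determines the reflection $s$ and the local equation $\xi$.

(c) A Floquet map over $\Bbbk[Q]/Q^k$ is *admissible* if for every mixed point $b$ there is $p\in\mathcal B_b$ with
$$p-\xi\ \in\ Q\,\varphi_{s\cdot0}\,O_b[\xi^{-1}]_{\mathfrak o}.$$
A Floquet map over $\Bbbk[[Q]]$ is admissible if all its truncations are.

Since $O_b=\bigcap_{Y\ni b}O_Y$, we have $\mathcal B_b=\bigcap_{Y\ni b}\mathcal B_Y$ and
$$\theta(I_b)\subset(O_b^0)_{\mathfrak o}\qquad\text{for every point }b.\tag{3.1}$$
If $Y$ is not a root divisor, then $\mathcal B_Y=(O_Y)_{\mathfrak o}$.

### 3.3. The classification

**Theorem 3.4.** *The assignment $H\mapsto\theta$ is a bijection between equivalence classes of integrable deformations over $\mathfrak o$ and admissible Floquet maps over $\mathfrak o$.*

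The proof is given in Appendix A.

**Remark 3.5.** (a) If $Y$ is resonant, $\mathcal B_Y$ is generated over $(I_Y)_{\mathfrak o}$ by a square root of $\xi^2-x$, for some $x$ divisible by $Q$. Two branches of the spectrum that cross along $Y$ at $Q=0$ are pulled apart, as for Hill's equation, and $x$ measures the gap. Admissibility forces the gap to close at the zeros of $\varphi_{s\cdot0}$.

(b) The following picture is not used in the proofs. For complex $q$ with $|q|<1$, the quotient $T/\widehat W$ is the space $(E_q\otimes\Lambda)/W$ studied in [Lo], where $E_q=\mathbb C^\times/q^{\mathbb Z}$. A Floquet map deforms the natural map from $T/W$ to this space, and opens finitely many gaps at each order.

## 4. The open relativistic Toda lattice

### 4.1. Absence of obstructions

Let $N=0$. Then $\mathcal A$ is the convolution K-theory of the affine Grassmannian, and $R$ is the ring of Hamiltonians of the open relativistic Toda lattice; see [BFM] and [FT, §§2–3]. We keep this name for all $G$, although [FT] uses a twisted Grassmannian in the non-simply-laced case. There are no mixed points, so every Floquet map is admissible.

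Let $\mathcal T$ be the $S$-module of derivations $v$ of $K$ with $v(I_Y)\subset O_Y$ for all $Y$. Explicitly, these are the rational vector fields with at most simple poles, all along root divisors, whose polar part along $\{q^j\alpha=1\}$ is proportional to $\partial_{\alpha^\vee}$.

**Theorem 4.1.** *Let $N=0$ and $k\ge1$.*

(a) *Every Floquet map modulo $Q^k$ extends to one modulo $Q^{k+1}$. Its extensions form a torsor under $\mathcal T^W$.*

(b) *Every integrable deformation modulo $Q^k$ extends to one over $\Bbbk[[Q]]$. The equivalence classes of first-order deformations form the space $\mathcal T^W$.*

*Proof.* By (L) for derivations, the localization $\mathcal T_b$ is the module of derivations $I_b\to O_b$. It is free, since $I_b$ is regular. Hence $\mathcal T$ is flat.

Let $\theta$ be a Floquet map modulo $Q^k$. Automorphisms congruent to the identity are parametrized by the linear maps $\chi\mapsto\log(\theta(\chi)/\chi)$. So $\theta$ has a $W$-equivariant extension $\tilde\theta$ modulo $Q^{k+1}$ as an automorphism. Every other extension is $\tilde\theta+Q^kv$, with $v$ a derivation of $K$.

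Fix a point $b$. By (3.1), $\theta$ restricts to a homomorphism $I_b\to O_b[Q]/Q^k$. Since $I_b$ is formally smooth over $\Bbbk$, it lifts to $I_b\to O_b[Q]/Q^{k+1}$. The lift extends uniquely to $K$, and so has the form $\tilde\theta+Q^kv$. By (L), it satisfies the Floquet condition along every $Y\ni b$.

Thus, for each $Y$, the derivations $v$ that give the Floquet condition along $Y$ form a nonempty coset of $\mathcal T_Y$. Almost all these cosets are trivial, because $\tilde\theta$ has finitely many poles. The cosets through any given point have a common element. Lemma 2.3 gives an element common to all of them, which we average over $W$. This proves (a).

Part (b) follows from (a) and Theorem 3.4, since conjugating elements lift from one order to the next. ∎

The space $\mathcal T^W$ is large. For any root $\alpha$, any $j\ge1$ and any $c\in S$, it contains the $W$-average of $c\,(1-q^j\alpha)^{-1}\partial_{\alpha^\vee}$. The regular vector fields only reparametrize $R$. So each $W$-orbit of resonant divisors contributes a function of $\operatorname{rk}G-1$ variables, at every order in $Q$.

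### 4.2. An explicit first-order deformation

For this subsection let $N$ be arbitrary. Let $\alpha$ run over the long roots of one simple factor of $G$, and set
$$h(f)=\sum_\alpha\frac{\varphi_{\alpha^\vee}}{\varepsilon_{\alpha^\vee}}\left(\frac{D^{\alpha^\vee}f-f}{1-q\alpha}\,D^{\alpha^\vee}-\partial_{\alpha^\vee}f\right),\qquad f\in R.\tag{4.1}$$

**Lemma 4.2.** *The map $f\mapsto f+Qh(f)$ is an integrable deformation modulo $Q^2$.*

*Proof.* The map $h$ is the sum of an inner derivation of $\mathcal D$ and a vector field, so it is a derivation. On $\{q\alpha=1\}$ the reflection $s$ acts trivially, and $D^{\alpha^\vee}f=sf$ for $f\in R$. Hence
$$c_\alpha(f):=\frac{D^{\alpha^\vee}f-f}{1-q\alpha}\ \text{ lies in $S$ and equals $\partial_{\alpha^\vee}f$ on }\{q\alpha=1\}.\tag{4.2}$$
Since $\alpha$ is long, the zeros of $\varepsilon_{\alpha^\vee}$ are simple, and lie on the walls and on $\{q\alpha=1\}$. For $g\in R$, the function $h(f)(g)$ is regular along $\{q\alpha=1\}$ by (4.2). It is regular along the walls because it is $W$-invariant with at most simple poles there. So $h(f)\in\mathcal A$, by Proposition 2.2. ∎

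The operator (4.1) is built from quasi-minuscule monopole operators. For $N=0$, it extends to all orders by Theorem 4.1. For other $N$ it may not; see Section 6.1.

## 5. Shifted quantum affine $\mathfrak{sl}_2$ and Baxter equations

### 5.1. Baxter operators

Let $G=GL(n)$, with torus coordinates $w_1,\dots,w_n$. Let $N$ be a sum of $N_f\ge0$ copies of the standard representation, so that $\Pi=\{m_aw_i\}$. Up to inverting the coordinates and adjoining $\sqrt{w_1\cdots w_n}$, the algebra $\mathcal A$ is the target of the homomorphism from shifted quantum affine $\mathfrak{sl}_2$ in [FT, §8]. Put
$$P(x)=\prod_i(x-w_i),\qquad Z(x)=\prod_a(1-m_ax).$$

A *Baxter operator* is a difference operator of the form
$$(\mathcal L\psi)(x)=P(x)\psi(x)-Z(x)\psi(qx)-\sum_{d\ge0}V_d(x)\,\psi(q^{-d}x),\qquad V_d\in Q\,R[x^{\pm1}]_{\mathfrak o},$$
where almost all $V_d$ vanish modulo each power of $Q$. For $N_f=0$, taking $V_1$ to be $Q$ times a monomial and the other $V_d$ to be zero gives an equation of the type familiar from the closed relativistic Toda chain [KLS, BKP].

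Write $x_l=q^lx$. For a finite interval $J\subset\mathbb Z$, let $\Delta_J(x)$ be the determinant of the matrix of $\mathcal L$ on the sites $x_l$, $l\in J$. Only one diagonal above the main one is nonzero. Therefore
$$\frac{\Delta_J(x)}{\prod_{l\in J}P(x_l)}=\sum\prod\rho_{[l-d,l]},\qquad \rho_{[l-d,l]}=-V_d(x_l)\,\frac{\prod_{t=l-d}^{l-1}Z(x_t)}{\prod_{t=l-d}^{l}P(x_t)},\tag{5.1}$$
where the sum is over all families of disjoint subintervals of $J$.

**Lemma 5.1.** *If $0\in J$, then $\Delta_J$ has a unique root in $w_i+QK_{\mathfrak o}$. Modulo any power of $Q$, this root is independent of $J$ once both ends of $J$ are far enough from $0$.*

*Proof.* The first claim is Hensel's lemma. The logarithm of (5.1) is a sum of products of the $\rho$'s over families of intervals with connected union. Modulo $Q^k$, such a family has fewer than $k$ members, each of bounded length. So enlarging a large $J$ multiplies $\Delta_J$ by an expression whose denominators involve only $P(x_t)$ with $t\ne0$, and whose reduction modulo $Q$ is a product of such factors. This expression is a unit at $x=w_i$. ∎

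Denote the limiting root by $\theta_{\mathcal L}(w_i)$. This defines a $W$-equivariant automorphism $\theta_{\mathcal L}$ of $K_{\mathfrak o}$. Shifting $J$ shows that the limiting root congruent to $q^{-l}w_i$ is $q^{-l}\theta_{\mathcal L}(w_i)$. These roots are the Floquet exponents of $\mathcal L$.

### 5.2. All deformations come from Baxter operators

**Theorem 5.2.** (a) *For every Baxter operator $\mathcal L$, the map $\theta_{\mathcal L}$ is an admissible Floquet map. Hence there is an integrable deformation, unique up to equivalence, in which $H_f$ has eigenvalue $f(w)$ at the quasi-momentum $\theta_{\mathcal L}(w)$.*

(b) *Up to equivalence, every integrable deformation arises in this way.*

(c) *Every integrable deformation modulo $Q^k$ extends to one over $\Bbbk[[Q]]$.*

Parts (a) and (b) are proved in Appendix B. Part (c) follows from them, since the $V_d$ can be lifted arbitrarily.

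## 6. Obstructions and open problems

### 6.1. An obstructed deformation

Let $G=SL(3)\times\mathbb G_m$, and let $t$ be the coordinate on $\mathbb G_m$. Let $N=\mathfrak{sl}_3\otimes t$, with mass $m$.

**Proposition 6.1.** *The first-order deformation (4.1) does not extend modulo $Q^3$.*

*Proof.* Let $Y_0=\{mt=1\}$, and let $\lambda$ lie in the coroot lattice. We first show that the coefficient $c_\lambda$ of any element of $\mathcal A$ restricts to a regular function on $Y_0$.

Consider a root divisor $\{q^j\alpha=1\}$ with $j\ge0$. If $s\cdot\lambda=\lambda$, there is no pole along it. Otherwise one of $\lambda$ and $s\cdot\lambda$, say $\mu$, satisfies $\langle\alpha,\mu\rangle>j$. Then $\varphi_\mu$ contains the factor $1-q^jmt\alpha$, which cancels the simple pole of $c_\mu$ on $Y_0$. By (2.2), the other coefficient of the pair has no pole there either.

Suppose that the deformation extends, with second-order term $h'$. Let $f,g$ be the fundamental characters of $SL(3)$. Then
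$$[f,h'(g)]-[g,h'(f)]+[h(f),h(g)]=0.\tag{6.1}$$
Take the coefficient of $D^\lambda$ for $\lambda=2\alpha_1^\vee+\alpha_2^\vee$. Restrict it to $Y_0$, and evaluate it at a point $b\in Y_0$ with $\alpha_1(b)=\alpha_2(b)=q^{-1}$.

Since $\lambda\in\Gamma_b\cdot0$, the functions $D^\lambda f-f$ and $D^\lambda g-g$ vanish at $b$. So the first two terms of (6.1) contribute zero.

On $Y_0$ we have $\varphi_{\alpha^\vee}=\varepsilon_{\alpha^\vee}$. With $\beta=\alpha_1+\alpha_2$, the last term contributes
$$c_{\alpha_1}(f)\,D^{\alpha_1^\vee}c_\beta(g)+c_\beta(f)\,D^{\beta^\vee}c_{\alpha_1}(g)-(f\leftrightarrow g).$$
At $b$, the second product is a constant multiple of $(D^{\beta^\vee}f-f)(D^{\beta^\vee}g-g)$. It is symmetric in $f$ and $g$, so it cancels. By (4.2), the first product equals $\partial_{\alpha_1^\vee}f\cdot\partial_{\alpha_2^\vee}g$ at $b$. We are left with the Jacobian of $(f,g)$ at $b$. It is nonzero because $b$ lies on no wall, which contradicts (6.1). ∎

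The mechanism is that of degenerate perturbation theory: the perturbations fail to commute on a multiple eigenspace. Compare [GLT].

### 6.2. Open problems

(a) Which deformations are equivalent to ones of finite order, that is, with each $H_f\in\mathcal A\otimes\Bbbk[[Q]]$? By Theorem 3.4, this is a property of the Floquet map alone.

(b) Are deformations unobstructed for every quiver of type ADE? Theorem 5.2 settles type $A_1$.

(c) Which Floquet maps come from deformations that are regular at $q=1$, or at other roots of unity?

## Appendix A. Proof of Theorem 3.4

We work over $\mathfrak o=\Bbbk[Q]/Q^k$. The case of $\Bbbk[[Q]]$ follows, because $\Psi$ and $\theta$ are compatible with truncation, and the construction in Section A.4 proceeds order by order.

In Sections A.1 and A.2, we fix an integrable deformation $H$, with $\Psi$, $e$ and $\theta$ as in Section 3.1.

### A.1. The Floquet condition

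Fix a prime divisor $Y$. By (2.2), $M_Y=\bigoplus_oM_{Y,o}$, where $o$ runs over the $\Gamma_Y$-orbits in $\Lambda$. The summand $M_{Y,o}$ consists of the operators supported on $o$, and is free of rank $|o|$ over $O_Y$.

Let $O_Y$ act on $M_Y$ on the left, and let $R$ act on the right. Then $M_{Y,o}$ is killed by the kernel $\mathfrak j_o\subset O_Y\otimes R$ of the map $g\otimes f\mapsto(g\,D^\lambda f)_{\lambda\in o}$. These ideals are pairwise comaximal, by Lemma 2.1(c).

Now let $f\in R$ act on $(M_Y)_{\mathfrak o}$ by right multiplication by $H_f$. This module has a finite filtration with quotients $M_Y$. So it is the direct sum of its components killed by powers of the $\mathfrak j_o$. Let $E$ be the component for $o=\Gamma_Y\cdot0$. It reduces to $M_{Y,o}$ modulo $Q$, and it is free of rank $|o|$ over $(O_Y)_{\mathfrak o}$.

The operators $D^\lambda\Psi$ form a $K_{\mathfrak o}$-basis of $\mathcal D_{\mathfrak o}$. They are eigenvectors:
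$$D^\lambda\Psi\,H_f=D^\lambda(e(f))\cdot D^\lambda\Psi .$$
For $\lambda\notin o$, some element of $\mathfrak j_o$ acts invertibly on the corresponding line. Hence $E$ lies in the span of the $D^\lambda\Psi$ with $\lambda\in o$. Reduction modulo $Q$ shows that $E$ generates this span over $K_{\mathfrak o}$.

*Case 1: $Y$ is not resonant.* Then $o=\{0\}$, and $E$ is generated by $u\Psi$ for some $u\in1+QK_{\mathfrak o}$. Applying this operator to $1$ gives $u\in(O_Y)_{\mathfrak o}$. Therefore
$$\Psi\in(M_Y)_{\mathfrak o}\qquad\text{for every non-resonant }Y.\tag{A.1}$$
It follows that $e(R)\subset\Psi(R_{\mathfrak o})\subset(I_Y)_{\mathfrak o}$. Here $I_Y=O_Y^0$ is étale over $R$. By (L), $e$ preserves $(I_Y)_{\mathfrak o}$, and so does $\theta$.

*Case 2: $Y$ is resonant.* Then $M_{Y,o}$ has a basis consisting of $1$ and $\nabla=\xi^{-1}(1-D^{s\cdot0})$. By Lemma 2.1(c), we can choose $f_0\in R$ such that $\nabla(f_0)$ is a unit in $O_Y$. Since
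$$\nabla\circ f_0=\nabla(f_0)+s(f_0)\nabla,$$
the operator $f_0$ has a cyclic vector on $M_{Y,o}$, and hence on $E$.

So every $f\in R$ acts on $E$ as $g+g'f_0$, with $g,g'\in(O_Y)_{\mathfrak o}$. Comparing the two eigenvalues, we get
$$e(f)=g+g'\,e(f_0),\qquad s\,e(f)=g+g'\,s\,e(f_0).$$
These equations determine $g$ and $g'$, and they are also satisfied by $sg$ and $sg'$. Thus $g,g'\in(I_Y)_{\mathfrak o}$.

Taking $f=f_0^2$, we see that $C=(I_Y)_{\mathfrak o}+(I_Y)_{\mathfrak o}\,e(f_0)$ is a ring. It contains $e(R)$, and its reduction is $O_Y=I_Y\oplus I_Yf_0$. Since $O_Y$ is étale over $R$, (L) gives $e((O_Y)_{\mathfrak o})=C$. As $C\supset I_Y$, we obtain $\theta(I_Y)\subset(O_Y)_{\mathfrak o}$.

### A.2. Admissibility

Let $b$ be a mixed point on the resonant divisor $Y$, and write $\Psi=\sum\psi_\lambda D^\lambda$. We know that $\Psi(R)\subset e(R_{\mathfrak o})\subset\mathcal B_Y$, and that $\mathcal B_Y$ is an $I_Y$-module. By Lemma 2.1(c),
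$$\psi_0\,g+\psi_{s\cdot0}\,s(g)\in\mathcal B_Y\qquad\text{for all }g\in O_Y .$$
In particular, $\mathcal B_Y$ contains
$$u=\psi_0+\psi_{s\cdot0},\qquad u'=\xi(\psi_0-\psi_{s\cdot0}).$$

No other prime divisor $Y'\ni b$ is a root divisor. For such $Y'$ we have $\mathcal B_{Y'}=(O_{Y'})_{\mathfrak o}$, and $\psi_\lambda\in\varphi_\lambda(O_{Y'})_{\mathfrak o}$ by (A.1). Hence $u,u'\in\mathcal B_b$, and $u\equiv1\bmod Q$. The element $p=u'/u\in\mathcal B_b$ satisfies
$$p-\xi=-2\xi\,\psi_{s\cdot0}/u\ \in\ Q\,\varphi_{s\cdot0}\,O_b[\xi^{-1}]_{\mathfrak o}.$$

### A.3. Injectivity

Equivalent deformations have the same $e$. Conversely, suppose that $H$ and $H'$ have the same $e$, and put $U=\Psi'^{-1}\Psi$. Then $H'_f=UH_fU^{-1}$.

By Lemma 3.2, $U$ is $W$-invariant and preserves $R_{\mathfrak o}$. By (A.1), it lies in $\mathcal D'_{\mathfrak o}$. Proposition 2.2 now gives $U\in1+Q\mathcal A_{\mathfrak o}$.

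### A.4. Surjectivity

Let $\theta$ be an admissible Floquet map, and put $e=\theta^{-1}$. Call $x=\sum c_\lambda D^\lambda\in\mathcal D_{\mathfrak o}$ a *solution along $Y$* if $x(R)\subset\mathcal B_Y$ and, when $Y$ is a matter divisor, $c_\lambda\in\varphi_\lambda(O_Y)_{\mathfrak o}$ for all $\lambda$. A *solution at $b$* is a solution along every $Y\ni b$. Modulo $Q$, the solutions at $b$ are the elements of $M_b$.

*Step 1: local solutions.* Let $b$ have codimension one or two. We claim that every $\Gamma_b^0$-invariant $x\in M_b$ lifts to a $\Gamma_b^0$-invariant solution at $b$. Note that $x(R)\subset O_b^0$. There are three cases.

If no resonant divisor passes through $b$, then $O_b^0=I_b\subset\mathcal B_b$. So $x$ itself is a solution.

Suppose that no matter divisor passes through $b$. By (3.1), $e((O_b^0)_{\mathfrak o})$ is an $I_b$-module, and it surjects onto the free $I_b$-module $O_b^0$. Let $\iota$ be an $I_b$-linear section. By Galois theory, $\iota$ is a $K_{\mathfrak o}$-linear combination of elements of $\Gamma_b$. Hence $\iota\circ x$ is the restriction to $R$ of an element of $\mathcal D_{\mathfrak o}$. This is the required lift.

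In the remaining case $b$ is mixed, and $\Gamma_b^0$ is trivial. Take $p$ as in Definition 3.3(c), and set
$$\iota=\frac{\xi+p}{2\xi}+\frac{\xi-p}{2\xi}\,s .$$
This operator is $I_b$-linear, and it sends $1\mapsto1$ and $\xi\mapsto p$. So it maps $O_b$ into $\mathcal B_b$. The coefficient of $D^\lambda$ in $\iota\circ x$ is
$$\frac{\xi+p}{2\xi}\,c_\lambda+\frac{\xi-p}{2\xi}\,s(c_{s\cdot\lambda}).$$
Along each matter divisor through $b$, the first term is divisible by $\varphi_\lambda$. The second is divisible by $\varphi_{s\cdot0}\,s(\varphi_{s\cdot\lambda})$, hence also by $\varphi_\lambda$, by (2.1). So $\iota\circ x$ is a solution, and the claim is proved.

Subtracting such lifts successively, we conclude that every $\Gamma_b^0$-invariant solution at $b$ modulo $Q^j$ extends to a solution modulo $Q^{j+1}$.

*Step 2: a global solution.* Suppose that $\Psi\equiv1\bmod Q$ is a $W$-invariant solution along every $Y$ modulo $Q^j$. We regard it as a polynomial in $Q$ of degree less than $j$.

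For each $Y$, consider the operators $y\in\mathcal D$ such that $\Psi+Q^jy$ is a solution along $Y$ modulo $Q^{j+1}$. By Step 1, they form a nonempty coset of $M_Y$, and the cosets through any point of codimension two have a common element. Almost all the cosets are trivial: $\Psi$ and $\theta$ have finitely many poles, and only finitely many $\varphi_\lambda$ occur.

Since $M$ is free, Lemma 2.3 gives an element $y$ common to all the cosets. We average it over $W$. Starting from $\Psi=1$, induction on $j$ produces a $W$-invariant solution $\Psi\equiv1\bmod Q$ along all divisors.

*Step 3: the Hamiltonians.* The map $\theta\circ\Psi$ preserves $R_{\mathfrak o}$ and is the identity modulo $Q$. So $\Psi(R_{\mathfrak o})=e(R_{\mathfrak o})$, which is a ring. Define
$$H_f=\Psi^{-1}e(f)\,\Psi .$$
These operators are $W$-invariant, and they preserve $R_{\mathfrak o}$. They lie in $\mathcal D'_{\mathfrak o}$, because $\Psi$ does and $e(f)$ is regular along the matter divisors. By Proposition 2.2, $H_f\in\mathcal A_{\mathfrak o}$. Thus $H$ is an integrable deformation with Floquet map $\theta$. ∎

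## Appendix B. Proof of Theorem 5.2

Again we work modulo a power of $Q$, and we take all intervals $J$ large enough for Lemma 5.1.

### B.1. Strings and admissibility

Fix a point $b$. Divide the indices $1,\dots,n$ into *strings*, which are the classes of the relation $w_i(b)/w_j(b)\in q^{\mathbb Z}$. For each string $C$, write $w_i(b)=q^{l_i}x_C$ for $i\in C$. If we can take $x_C=m_a^{-1}$, we do so, and call $C$ *massive*; the index $a$ is then unique. Put
$$y_i=q^{-l_i}w_i,\qquad P_C(x)=\prod_{i\in C}(x-y_i).$$
The group $\Gamma_b$ permutes the $y_i$ within each string. The ring $I_b$ is étale over the ring generated by the coefficients of the $P_C$.

For massive $C$, write $P_C=P_C^+P_C^-$, where $P_C^+$ collects the indices with $l_i\le0$. Set
$$\delta^\pm=P_C^\pm(x_C),\qquad\delta=\delta^+\delta^-\in I_b.$$

At a mixed point, the resonant divisor comes from a string $C=\{i,j\}$ with $l_i<l_j$. The function $\varphi_{s\cdot0}$ vanishes at $b$ exactly when $C$ is massive and $l_i\le0<l_j$. In that case we call $b$ *essential*, and $\varphi_{s\cdot0}$ is a unit times $\delta^+$. At the other mixed points, the element $p=\theta^{-1}(\xi)$ always satisfies the admissibility condition.

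**Lemma B.1.** *A Floquet map $\theta$ is admissible at an essential point $b$ if and only if $\theta(\delta)=F^+F^-$ for some $F^\pm\in(O_b)_{\mathfrak o}$ with $F^\pm\equiv\delta^\pm\bmod Q$.*

*Proof.* Write $\delta^+=g+g'\xi$ with $g,g'\in I_b$; the element $g'$ is a unit. Substituting $F=g+g'p$, we see that admissibility is equivalent to the existence of
$$F\in\mathcal B_b\cap\delta^+O_b[\xi^{-1}]_{\mathfrak o},\qquad F\equiv\delta^+\bmod Q .$$

Given such an $F$, the quotient $\delta/F$ lies in $\mathcal B_Y$ for every $Y\ni b$. Indeed, $F$ is a unit along the resonant divisor, and $F/\delta^+$ is a unit along the others. So we may take $F^+=\theta(F)$ and $F^-=\theta(\delta/F)$.

Conversely, given $F^\pm$, put $F=\theta^{-1}(F^+)=\delta/\theta^{-1}(F^-)$. It lies in $\mathcal B_b\subset O_b[\xi^{-1}]_{\mathfrak o}$. It is divisible by $\delta^+$, because $\theta^{-1}(F^-)$ is a unit along $\{\delta^+=0\}$. ∎

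### B.2. Proof of part (a)

Modulo $Q$, the Laurent polynomial $\Delta_J(x)$ is the product of $P_C(x)$ and a factor that does not vanish at $(b,x_C)$. This coprime factorization lifts over $(O_b)_{\mathfrak o}$. The monic factor lifting $P_C$ has the roots $\theta_{\mathcal L}(y_i)$, so it equals $\theta_{\mathcal L}(P_C)$. Thus $\theta_{\mathcal L}(P_C)$ has coefficients in $(O_b)_{\mathfrak o}$. By (L), $\theta_{\mathcal L}$ is a Floquet map.

If $C$ is massive, then $\Delta_J(x_C)$ is a unit times $\theta_{\mathcal L}(\delta)$. Moreover $Z(x_C)=0$, so the matrix of $\mathcal L$ is block triangular at $x=x_C$:
$$\Delta_J(x_C)=\Delta_{J\cap\mathbb Z_{\le0}}(x_C)\,\Delta_{J\cap\mathbb Z_{>0}}(x_C).$$
Modulo $Q$, the two factors are $\delta^+$ and $\delta^-$ up to units. Lemma B.1 shows that $\theta_{\mathcal L}$ is admissible.

### B.3. Proof of part (b)

Let $\theta$ be admissible, and suppose that $\theta\equiv\theta_{\mathcal L}\bmod Q^k$. For $k=1$ this holds with all $V_d=0$. Modulo $Q^{k+1}$ we have $\theta-\theta_{\mathcal L}=Q^kv$, with $v$ a $W$-invariant derivation of $K$. We will remove $v$ by changing the $V_d$ at order $Q^k$. Induction on $k$ then finishes the proof.

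*Step 1: conditions on $v$.* At every point $b$, the polynomials $v(P_C)$ have coefficients in $O_b^0$, by (3.1). We claim that, for massive $C$,
$$v(\delta)\in(\delta^+,\delta^-)\,O_b.\tag{B.1}$$

This ideal is the unit ideal or a complete intersection of height two. So it suffices to check (B.1) at its minimal primes, which are essential points. On passing to such a point, $\delta$ changes by an invariant unit, which does not affect (B.1).

At an essential point, Lemma B.1 gives factorizations of both $\theta(\delta)$ and $\theta_{\mathcal L}(\delta)$. Since $\delta^+,\delta^-$ is a regular sequence, such a factorization modulo $Q^k$ is unique up to a unit. We may therefore assume that the two agree modulo $Q^k$. Comparing them at order $Q^k$ gives (B.1).

The polynomials $P_C^\pm$ have coefficients in $O_b^0$. So (B.1) can be rewritten as
$$v(P_C)\in(x-x_C,\ P_C^+,\ P_C^-)\subset O_b^0[x].\tag{B.2}$$

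*Step 2: variation of $\mathcal L$.* Adding $Q^kU(x)$ to $V_d$, with $U\in R[x^{\pm1}]$, changes $\theta_{\mathcal L}$ by $Q^kv_{d,U}$. The derivation $v_{d,U}$ is $R$-linear in $U$. By (5.1), $v_{d,U}(P_C)/P_C$ is the polar part, at the roots of $P_C$, of
$$-\sum_lU(x_l)\,\frac{\prod_{t=l-d}^{l-1}Z(x_t)}{\prod_{t=l-d}^{l}P(x_t)}.\tag{B.3}$$

We must show that $v$ lies in the $R$-module spanned by the $v_{d,U}$. It is enough to check this after extending scalars to $O_b^0$, for each closed point $b$. So we now allow $U\in O_b^0[x^{\pm1}]$. A derivation is determined by the polynomials $v(P_C)$, which we regard modulo $P_C$.

Fix $d$. The $l$-th term of (B.3) contributes to a string $C$ only if the interval $[l-d,l]$ contains some $l_i$ with $i\in C$. This happens for finitely many pairs $(C,l)$. The contribution depends only on the class of $U$ modulo $P_C(q^{-l}x)$, and these polynomials are pairwise comaximal. We can therefore prescribe the class of $U$ for one pair $(C,l)$, and make it zero for all the others.

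*Step 3: choice of intervals.* First take the smallest interval containing all $l_i$, $i\in C$. Suppose that $C$ is not massive, or that one of $P_C^\pm$ equals $1$. Then the product of the $Z(x_t)$ is a unit modulo $P_C$, and we obtain every value of $v(P_C)$.

In the remaining case, this product is a unit times $x-x_C$, and we obtain all multiples of $x-x_C$. The smallest interval containing the nonpositive $l_i$ gives all multiples of $P_C^-$. The smallest interval containing the positive $l_i$ gives all multiples of $P_C^+$. By (B.2), these suffice to produce $v(P_C)$.

We treat each string in this way, and so obtain $v$. ∎
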